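# A short proof that flat partitions are $L^1$-local minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Hensel, Laux and Simon proved that a planar partition whose interfaces are segments meeting in balanced triple junctions minimizes the interface energy in an $L^1$-neighbourhood. We give a short proof of this theorem in full generality. It uses only the Gauss–Green formula, the Sobolev inequality and a De Giorgi iteration. The same proof works in every dimension and on Lipschitz domains, and it gives an explicit neighbourhood and a stability estimate.

## 1. Introduction

### 1.1 The theorem

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded domain with Lipschitz boundary, and let $P\ge2$. As in [FHLS], we assume throughout that the surface tensions are *admissible*:
$$\sigma_{ij}=|q_i-q_j|\qquad\text{for some affinely independent }q_1,\dots,q_P\in\mathbb R^{P-1}.$$

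A *partition* is a tuple $\chi=(\chi_1,\dots,\chi_P)$ of indicator functions $\chi_i\in BV(D)$ of sets $\Omega_i\subset D$, with $\sum_i\chi_i=1$ a.e. For $i\neq j$ let $S_{ij}=D\cap\partial^*\Omega_i\cap\partial^*\Omega_j$, and let $\nu_{ij}=-\nu_{ji}$ be its unit normal pointing from $\Omega_i$ into $\Omega_j$. The energy is
$$E[\chi]=\sum_{i\ne j}\sigma_{ij}\,\mathcal H^{d-1}(S_{ij}),$$
where the sum is over ordered pairs. For the reference partition $\bar\chi$ we write $\bar\Omega_i$, $\bar S_{ij}$, $\bar\nu_{ij}$. A bar never denotes closure.

A *regular flat partition* $\bar\chi$ of a planar domain, as defined in [FHLS], has the following properties.

* The phases $\bar\Omega_i$ are open. Each interface $I_{ij}=\partial\bar\Omega_i\cap\partial\bar\Omega_j$ is a finite disjoint union of closed segments. Each segment carries a constant unit normal $n_{ij}$ pointing from $\bar\Omega_i$ into $\bar\Omega_j$.
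* Distinct interfaces meet only at triple junctions inside $D$, where the *Herring condition* holds:
$$\sigma_{ij}n_{ij}+\sigma_{jk}n_{jk}+\sigma_{ki}n_{ki}=0.\tag{H}$$

We will not need the remaining requirements of that definition, such as transversality to $\partial D$.

**Theorem 1** ([FHLS, Theorem 1]). *Let $\bar\chi$ be a regular flat partition of a bounded smooth domain $D\subset\mathbb R^2$. There is $\bar s\in(0,1]$ such that $E[\bar\chi]\le E[\chi]$ for every partition $\chi$ that has the same trace as $\bar\chi$ on $\partial D$ and satisfies $\max_i\|\chi_i-\bar\chi_i\|_{L^1(D)}\le\bar s$.*

### 1.2 Previous work

Lawlor and Morgan [LM] introduced paired calibrations to prove global minimality of partitions. Pluda and Pozzetta [PP] calibrated a thin neighbourhood of the network. They obtained minimality within that neighbourhood, for three phases with equal surface tensions. For strictly stable smooth hypersurfaces, Morgan and Ros [MR] passed from thin neighbourhoods to $L^1$-neighbourhoods using regularity theory.

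To my knowledge, the only existing proof of Theorem 1 is that of [FHLS]. It builds a single cut-off calibration from separate constructions at segments, junctions and boundary points. The error caused by the cutoff is then absorbed into a relative energy. To do this, the competitor's interfaces are split into flat, steep and residual parts. These are controlled by slicing, the coarea formula, isoperimetric inequalities, and the decomposition of planar boundaries into Jordan curves.

### 1.3 What is new

Two ideas replace these geometric arguments.

1. **One cutoff per phase.** We attach cutoffs to the phases, rather than to the edges and vertices of the network. A single product formula then defines the calibration everywhere.
2. **A family of calibrations.** We let the cutoff take place between two arbitrary distances $s<t$, and we do not try to absorb the error for a fixed choice. This gives a recursive inequality for the volume of misplaced phases, which we iterate.

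The proof uses only the following property of $\bar\chi$. Let $K_i\subset\mathbb R^d$ be the closure of $\bar\Omega_i$.

**Definition.** A partition $\bar\chi$ is *flat* if there are locally constant unit vector fields $n_{ij}=-n_{ji}$ on $K_i\cap K_j$, for $i\ne j$, such that

* $n_{ij}=\bar\nu_{ij}$ holds $\mathcal H^{d-1}$-a.e. on $\bar S_{ij}$;
* (H) holds on $K_i\cap K_j\cap K_k$ for all distinct $i,j,k$.

Regular flat partitions are flat. Indeed, their phases are disjoint open sets, so $K_i\cap K_j=I_{ij}$, and every point of $K_i\cap K_j\cap K_k$ is a triple junction. In $\mathbb R^3$ the definition allows triple lines and tetrahedral points.

Put $\rho_i=\operatorname{dist}(\cdot,K_i)$, with $\rho_i=\infty$ if $K_i$ is empty. Given $R>0$, put $U_i=\{\rho_i<R\}\subset\mathbb R^d$. Call $R$ a *separation radius* if the fields $n_{ij}=-n_{ji}$ extend to locally constant unit fields on $U_i\cap U_j$ that satisfy (H) on $U_i\cap U_j\cap U_k$.

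For a competitor $\chi$ and $s>0$, define the *misplaced volume*
$$m(s)=\sum_i\big|\Omega_i\cap\{\rho_i\ge s\}\big|.$$
The function $m$ is nonincreasing, and $m(s)\le|\{\chi\ne\bar\chi\}|$.

**Theorem 2.** *There are $\gamma,\varepsilon>0$, depending only on $\sigma$ and $d$, with the following property. Every flat partition $\bar\chi$ has a separation radius. If $R$ is any such radius, $0<r<R$, and $\chi$ is a partition with the same trace as $\bar\chi$ and with $|\{\chi\ne\bar\chi\}|\le\varepsilon r^d$, then*
$$E[\chi]-E[\bar\chi]\ \ge\ \frac\gamma2\,m(r)^{\frac{d-1}{d}}\ \ge\ 0 .$$

Since $|\{\chi\ne\bar\chi\}|\le P\max_i\|\chi_i-\bar\chi_i\|_{L^1(D)}$, Theorem 1 follows by taking $r=R/2$ and $\bar s=\min\{1,\varepsilon R^2/(4P)\}$.

**Credit.** Constant paired calibrations come from [LM]. From [FHLS] we take the idea of cutting off a calibration while keeping the defect in the calibration inequality. We also take from there the use of orthogonal projections of the simplex to treat absent phases. The iteration is De Giorgi's [DG]. Related volume decay arguments exclude infiltration of phases in minimizers; see Leonardi [L]. No result of these papers is used below.

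### 1.4 Standard facts

Besides the product rule for a Lipschitz function times a $BV$ function, we use two textbook facts [AFP, Chapter 3 and §4.4].

**(A)** For a partition, as measures on $D$,
$$\nabla\chi_i=-\sum_{j\ne i}\nu_{ij}\,\mathcal H^{d-1}|_{S_{ij}},\qquad |\nabla\chi_i|=\sum_{j\ne i}\mathcal H^{d-1}|_{S_{ij}} .$$

**(B)** If $f\in BV(D)$ has zero trace and $\xi$ is a Lipschitz vector field, then
$$\int_D f\operatorname{div}\xi\,dx=-\int_D\xi\cdot d\nabla f,\qquad \|f\|_{L^{d/(d-1)}(D)}\le|\nabla f|(D).$$
These are the Gauss–Green formula and the Sobolev inequality for the extension of $f$ by zero.

## 2. Proof of Theorem 2

### Step 0. A separation radius exists

The field $n_{ij}$ is locally constant on a compact set. It therefore takes finitely many values, on pairwise disjoint compact sets. Extend it by the same values to disjoint open neighbourhoods of these sets, keeping $n_{ji}=-n_{ij}$.

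The left side of (H) is then locally constant, so it vanishes in a neighbourhood of $K_i\cap K_j\cap K_k$. By compactness, the sets $U_i\cap U_j$ and $U_i\cap U_j\cap U_k$ lie in the respective neighbourhoods when $R$ is small. From now on fix any separation radius $R$.

### Step 1. A locally constant calibration for each set of phases

For $\Lambda\subset\{1,\dots,P\}$ let
$$U_\Lambda=\bigcap_{i\in\Lambda}U_i,\qquad V_\Lambda=\operatorname{span}\{q_i-q_j: i,j\in\Lambda\},$$
with $U_\emptyset=\mathbb R^d$. Let $\pi_\Lambda$ be the orthogonal projection of $\mathbb R^{P-1}$ onto $V_\Lambda$.

For $x\in U_\Lambda$ there is a unique linear map $T_\Lambda(x):V_\Lambda\to\mathbb R^d$ such that
$$T_\Lambda(x)(q_i-q_j)=\sigma_{ij}n_{ij}(x)\qquad\text{for all distinct } i,j\in\Lambda .$$
If $|\Lambda|\le1$, then $V_\Lambda=\{0\}$ and there is nothing to check. Otherwise fix $k\in\Lambda$ and use the formula to define $T_\Lambda(x)$ on the basis $q_i-q_k$, $i\in\Lambda\setminus\{k\}$. For the remaining pairs the formula is exactly (H).

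The map $T_\Lambda(x)$ preserves the lengths of these basis vectors and of their differences. By polarization it is an isometric embedding. For **every** $i\in\{1,\dots,P\}$ define
$$\xi_i^\Lambda(x)=T_\Lambda(x)\,\pi_\Lambda q_i,\qquad x\in U_\Lambda .$$
These fields are locally constant. For $i\ne j$ they satisfy
$$|\xi_i^\Lambda-\xi_j^\Lambda|=|\pi_\Lambda(q_i-q_j)|\le\sigma_{ij},\qquad \xi_i^\Lambda-\xi_j^\Lambda=\sigma_{ij}n_{ij}\quad\text{if } i,j\in\Lambda.\tag{1}$$

If $i\notin\Lambda$ and $j\ne i$, then $q_i-q_j\notin V_\Lambda$ by affine independence, so the inequality in (1) is strict. There are finitely many triples $(\Lambda,i,j)$. Hence there is $\gamma=\gamma(\sigma)>0$ with
$$|\xi_i^\Lambda-\xi_j^\Lambda|\le\sigma_{ij}-\gamma\qquad\text{whenever } i\notin\Lambda,\ j\ne i.\tag{2}$$

### Step 2. Gluing

Let $0<s<t<R$. Define on $\mathbb R^d$
$$\eta_i=\min\Big\{1,\frac{(t-\rho_i)_+}{t-s}\Big\},\qquad \varphi_\Lambda=\prod_{k\in\Lambda}\eta_k\prod_{k\notin\Lambda}(1-\eta_k),\qquad \xi_i=\sum_\Lambda\varphi_\Lambda\,\xi_i^\Lambda .$$
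Thus $\eta_i=1$ on $\{\rho_i\le s\}$ and $\eta_i=0$ on $\{\rho_i\ge t\}$. For $\Lambda\neq\emptyset$ the function $\varphi_\Lambda$ has compact support in $U_\Lambda$, and $\xi_i^\emptyset=0$. So each $\xi_i$ is a well-defined Lipschitz field on $\mathbb R^d$.

Expanding $\prod_k\big(\eta_k+(1-\eta_k)\big)$ and using the product rule, we get
$$\sum_\Lambda\varphi_\Lambda=1,\qquad \sum_{\Lambda\not\ni i}\varphi_\Lambda=1-\eta_i,\qquad \sum_\Lambda|\nabla\varphi_\Lambda|\le2\sum_k|\nabla\eta_k|\le\frac{2P}{t-s}.$$
Put $M=2P\max_{i,j}\sigma_{ij}$. For all $i\ne j$ we then have
$$|\xi_i-\xi_j|\le\sigma_{ij}-\gamma(1-\eta_i)\quad\text{on }\mathbb R^d,\tag{3}$$
$$\xi_i-\xi_j=\sigma_{ij}n_{ij}\quad\text{on }\{\rho_i<s\}\cap\{\rho_j<s\},\tag{4}$$
$$|\operatorname{div}(\xi_i-\xi_j)|\le\frac{M}{t-s}\,\mathbf 1_{\{\rho_i\ge s\}}\quad\text{a.e. on }\bar\Omega_j.\tag{5}$$

Inequality (3) is the average of (1) and (2) with the weights $\varphi_\Lambda$. Identity (4) follows from (1), because on that set $\varphi_\Lambda=0$ unless $i,j\in\Lambda$.

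For (5), note that
$$\operatorname{div}(\xi_i-\xi_j)=\sum_\Lambda\nabla\varphi_\Lambda\cdot(\xi_i^\Lambda-\xi_j^\Lambda)$$
is bounded by $M/(t-s)$ in absolute value. It vanishes on the open set in (4), where $n_{ij}$ is locally constant. That set contains $\bar\Omega_j\cap\{\rho_i<s\}$.

### Step 3. The key inequality

Put $C=2M+\gamma$. We claim that every partition $\chi$ with the same trace as $\bar\chi$ satisfies
$$E[\chi]-E[\bar\chi]\ \ge\ \gamma\,m(t)^{\frac{d-1}d}-\frac{C}{t-s}\,m(s)\qquad\text{for all }0<s<t<R.\tag{6}$$

Consider the flux of the fields from Step 2,
$$F[\chi]=\sum_{i\ne j}\int_{S_{ij}}(\xi_i-\xi_j)\cdot\nu_{ij}\,d\mathcal H^{d-1}=-2\sum_i\int_D\xi_i\cdot d\nabla\chi_i ,$$
where the second equality follows from (A). Since $\bar S_{ij}\subset K_i\cap K_j$, identity (4) gives $F[\bar\chi]=E[\bar\chi]$. Applying Gauss–Green to $\chi_i-\bar\chi_i$, we find
$$F[\chi]-E[\bar\chi]=2\sum_i\int_D(\chi_i-\bar\chi_i)\operatorname{div}\xi_i\,dx=2\sum_{i\ne j}\int_{\Omega_i\cap\bar\Omega_j}\operatorname{div}(\xi_i-\xi_j)\,dx .$$
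Hence, by (5),
$$\big|F[\chi]-E[\bar\chi]\big|\le\frac{2M}{t-s}\,m(s).\tag{7}$$
By (3) and (A),
$$E[\chi]-F[\chi]\ge\gamma\sum_i\int_D(1-\eta_i)\,d|\nabla\chi_i|.\tag{8}$$

Finally, the function $(1-\eta_i)\chi_i=(1-\eta_i)(\chi_i-\bar\chi_i)$ has zero trace and equals $1$ on $\Omega_i\cap\{\rho_i\ge t\}$. The Sobolev inequality and the product rule give
$$\big|\Omega_i\cap\{\rho_i\ge t\}\big|^{\frac{d-1}d}\le\int_D(1-\eta_i)\,d|\nabla\chi_i|+\frac{|\Omega_i\cap\{\rho_i\ge s\}|}{t-s}.$$
Summing over $i$ and using the subadditivity of $a\mapsto a^{(d-1)/d}$, we obtain
$$m(t)^{\frac{d-1}d}\le\sum_i\int_D(1-\eta_i)\,d|\nabla\chi_i|+\frac{m(s)}{t-s}.\tag{9}$$
Together, (7), (8) and (9) prove (6).

### Step 4. Iteration

Put $\theta=\gamma/(2^{d+1}C)$ and $\varepsilon=(\theta/2)^d$. Let $r$ and $\chi$ be as in Theorem 2. Suppose, for a contradiction, that
$$\delta:=\frac\gamma2\,m(r)^{\frac{d-1}d}-\big(E[\chi]-E[\bar\chi]\big)>0 .$$
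Since $m$ is nonincreasing, (6) gives
$$\delta+\frac\gamma2\,m(t)^{\frac{d-1}d}\le\frac{C}{t-s}\,m(s)\qquad\text{for }0<s<t<r.\tag{10}$$

Let $h_k=2^{-k}r$. We show by induction that $m(r-h_k)\le(\theta h_k)^d$ for all $k\ge1$. For $k=1$ this holds because
$$m(r/2)\le|\{\chi\ne\bar\chi\}|\le\varepsilon r^d=(\theta h_1)^d.$$
If it holds for $k$, then (10) with $s=r-h_k$ and $t=r-h_{k+1}$ yields
$$\delta+\frac\gamma2\,m(r-h_{k+1})^{\frac{d-1}d}\le\frac{C\,(2\theta h_{k+1})^d}{h_{k+1}}=\frac\gamma2\,(\theta h_{k+1})^{d-1}.$$
Dropping $\delta$ gives the claim for $k+1$.

The last display therefore holds for every $k\ge1$. Letting $k\to\infty$ gives $\delta\le0$, a contradiction. This proves Theorem 2, and with it Theorem 1. $\qquad\blacksquare$

## 3. Two complements

**The equality case.** The local minimum need not be strict, since a hexagonal cell can be inflated at no cost [FHLS]. The proof identifies all nearby partitions of equal energy.

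**Corollary 3.** *Under the hypotheses of Theorem 2, $E[\chi]=E[\bar\chi]$ if and only if $m(r)=0$ and $\nu_{ij}=n_{ij}$ holds $\mathcal H^{d-1}$-a.e. on $S_{ij}$ for all $i\ne j$.*

*Proof.* By Theorem 2, equality forces $m(r)=0$, so we may assume this. Then $S_{ij}\subset\{\rho_i\le r\}\cap\{\rho_j\le r\}$. Choose $r<s<t<R$ in Step 2. Since $m(s)=0$, estimate (7) gives $F[\chi]=E[\bar\chi]$. By (4),
$$E[\chi]-E[\bar\chi]=\sum_{i\ne j}\sigma_{ij}\int_{S_{ij}}(1-n_{ij}\cdot\nu_{ij})\,d\mathcal H^{d-1},$$
and the claim follows. $\blacksquare$

**The size of the neighbourhood.** In the plane, Theorem 2 gives minimality whenever $|\{\chi\ne\bar\chi\}|<\varepsilon R^2$. The constant $\varepsilon$ does not depend on the domain or on the number of junctions.

The order $R^2$ cannot be improved. In the unit disc, let phase 2 occupy the strip $\{|x_2|<R\}$, with $R$ small, and let phase 1 occupy $\{|x_2|>R\}$. Then $R$ is a separation radius. Reassigning the rectangle $(-2R,2R)\times(-R,R)$ to phase 1 changes the partition on a set of area $8R^2$ and shortens the interface by $4R$.
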